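\documentclass[oneside,a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\e{\varepsilon}
\def\l{\lambda}
\def\L{\Lambda}
\def\s{\sigma}
\def\g{\gamma}
\def\A{\mathcal A}
\def\CC{\mathcal C}
\def\F{\mathcal F}
\def\W{\mathcal W}
\def\Q{\mathcal Q}
\def\id{{\rm id}}

\newtheorem{teor}{Theorem}[section]
\newtheorem{theorem}[teor]{Theorem}
\newtheorem{definition}[teor]{Definition}
\newtheorem{proposition}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\sch}[1]{\Vert#1\Vert_{\rm Sch}}

\begin{document}

\title{Automorphisms of Sj\"ostrand's algebra and the Wiener property of Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Beurling--Helson theorem for Sj\"ostrand's algebra of pseudodifferential operators: up to inner automorphisms, its only automorphisms are the metaplectic ones. We also determine the tame phases for which Fourier integral operators with symbols in $M^{\infty,1}$ stay within this calculus. For arbitrary tame phases we place these operators in larger classes, closed under composition and inversion. As a consequence, their invertibility, Fredholm property and index on the modulation space $M^p$ do not depend on $p$.
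\end{abstract}

\section{Introduction}

Our purpose is to decide how much of the calculus of {\it Fourier integral operators} (FIOs) survives for symbols in Sj\"ostrand's class $M^{\infty,1}$. The pseudodifferential operators (PSDOs) with such symbols form an inverse-closed algebra $\A$ \cite{Sj94,Sj95,Gr06}, and the continuity of FIOs with such symbols is well understood \cite{Bou,CNR10,TCG}. Composition and inversion, however, have been treated for smaller symbol classes \cite{CGNR13} or for linear canonical transformations \cite{CGNR14}. The full Sj\"ostrand class with a general phase was expressly left aside in \cite{CGNR13}. As in the study of compactness by Fern\'andez, Galbis and Primo \cite{FGP}, our arguments rest on the matrix of an operator with respect to a Gabor frame.

We consider operators
$$
T_\s f(x)=\int_{\R^d}e^{2\pi i\Phi(x,\eta)}\s(x,\eta)\hat f(\eta)\,d\eta
$$
with a {\it tame} phase. This means that $\Phi$ is real and smooth, its derivatives of order at least two are bounded, and $|\det\partial^2_{x,\eta}\Phi|\geq\delta>0$. The associated {\it canonical transformation} $\chi$ is the bilipschitz bijection of $\R^{2d}$ determined by
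$$
\chi\big(\nabla_\eta\Phi(x,\eta),\eta\big)=\big(x,\nabla_x\Phi(x,\eta)\big).
$$

If $\s\in M^\infty_{1\otimes v_s}$ and $s>2d$, the Gabor matrix of $T_\s$ decays with order $s$ away from the graph of $\chi$ \cite{CNR10,CGN}. Cordero, Gr\"ochenig, Nicola and Rodino \cite{CGNR13} showed that this decay is preserved by products and inverses. In particular, conjugation by any invertible FIO of this kind is an automorphism of the algebra of PSDOs with symbols in $M^\infty_{1\otimes v_s}$. The same decay is used in \cite{FGP} to prove that compactness on $M^p$ is independent of $p$. There, too, FIOs require $s>2d$, while for PSDOs the class $M^{\infty,1}$ is enough.

Our main result is that Sj\"ostrand's algebra has no nonlinear symmetries. More precisely, we prove that {\it every algebra automorphism of $\A$ has the form
$$
A\mapsto TAT^{-1},\qquad T=BU_S,
$$
where $B$ is invertible in $\A$ and $U_S$ is the metaplectic operator of a symplectic matrix $S$}. Thus the outer automorphism group of $\A$ is $Sp(2d,\R)$, and the invertible generalized metaplectic operators of \cite{CGNR14} are the only invertible operators on $L^2$ for which $T\A T^{-1}\subset\A$. No continuity or compatibility with adjoints is assumed, and $T$ is not supposed to be a FIO. It even suffices that $T$ conjugate the time-frequency shifts into a bounded subset of $\A$. These are Theorems \ref{th:normalizer} and \ref{th:aut}. We prove them for all the algebras with symbols in $M^{\infty,q}_{1\otimes v_s}$, $q<\infty$, where $s>2d(1-1/q)$, or $q=1$ and $s=0$. Hence the exponent $q=\infty$ of \cite{CGNR13} is the only one in this scale which admits nonlinear canonical transformations, apart from bounded perturbations of linear ones.

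The commutative model is the theorem of Beurling and Helson \cite{BH} on changes of variable in the Wiener algebra. Versions for changes of variable in modulation spaces appear in \cite{Ok,RSTT}. For classical PSDOs, Duistermaat and Singer \cite{DS} proved that the order-preserving automorphisms come from FIOs, and for uniform Roe algebras they come from bijective coarse equivalences under property A \cite{SW,BV}. In both settings many nonlinear maps occur. We are not aware of a previous description of the automorphisms of $\A$.

We then return to FIOs with $\s\in M^{\infty,1}$. By Theorem \ref{th:phases}, the products $T_\s^*T_\s$ and $T_\s T_\s^*$ belong to $\A$ for every such $\s$ exactly when $\Phi$ is a quadratic form plus a function with bounded gradient. So a calculus for general phases needs a larger algebra. The Schur algebra of matrices is not suitable: it is inverse-closed in the presence of a polynomial weight \cite{GL06}, but not without a weight \cite{Te}. We impose instead a Schur condition on blocks of all sizes at once. This gives classes $\F_\chi$ which contain every $T_\s$ with $\s\in M^{\infty,1}$ and are closed under composition and inversion (Theorem \ref{th:wiener}). It follows that the invertibility, the Fredholm property and the index of $T_\s$ on $M^p$ are the same for all $1\leq p\leq\infty$ (Theorem \ref{th:fredholm}).

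\section{Preliminaries}

Throughout, $n=2d$ and $v_s(z)=\langle z\rangle^s=(1+|z|^2)^{s/2}$. An operator norm without subscript refers to $L^2$ or $\ell^2$. We write $f\otimes h$ for the operator $\langle\,\cdot\,,h\rangle f$.

\subsection{Gabor frames and modulation spaces}

We refer to \cite{Gr01} for the facts in this subsection. For $z=(x,\omega)$ let $\pi(z)f(t)=e^{2\pi i\omega t}f(t-x)$ and $V_gf(z)=\langle f,\pi(z)g\rangle$. Then
\begin{equation}\label{eq:ccr}
\pi(z)\pi(w)=e^{2\pi i[z,w]}\pi(w)\pi(z),\qquad [(x,\omega),(x',\omega')]=\omega x'-x\omega',
\end{equation}
and for functions in $L^2(\R^d)$ we have the orthogonality relation
\begin{equation}\label{eq:orth}
\int_{\R^n}\langle\pi(z)f_1,h_1\rangle\,\overline{\langle\pi(z)f_2,h_2\rangle}\,dz=\langle f_1,f_2\rangle\,\overline{\langle h_1,h_2\rangle}.
\end{equation}

We fix $\L=\alpha\Z^d\times\beta\Z^d$ and $g\in{\mathcal S}(\R^d)$ such that the functions $g_\l=\pi(\l)g$, $\l\in\L$, form a Parseval frame \cite{GL04}. The analysis operator $C_gf=(\langle f,g_\l\rangle)_\l$ is an isometry from $L^2$ into $\ell^2(\L)$. We denote its adjoint by $D_g$ and put $P=C_gD_g$. The modulation space $M^p$ consists of the tempered distributions with $C_gf\in\ell^p$, and $D_g:\ell^p\to M^p$ is bounded. The {\it Gabor matrix} of $T$ is
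$$
M(T)=\big(\langle Tg_\l,g_\mu\rangle\big)_{\mu,\l\in\L}=C_gTD_g.
$$
For bounded operators on $L^2$ the map $T\mapsto M(T)$ preserves products and adjoints, $M(I)=P$ and $T=D_gM(T)C_g$.

A distribution $\s$ on $\R^n$ belongs to $M^{\infty,q}_{1\otimes v_s}$ if $v_s(\zeta)\sup_z|V_\Psi\s(z,\zeta)|$ is in $L^q(d\zeta)$, where $\Psi\neq0$ is a Schwartz window. For $s=0$ we omit the weight. The class $M^{\infty,1}$ is a Banach algebra for the pointwise product. It contains the smooth functions which are bounded with all their derivatives, its elements are uniformly continuous, and its norm is invariant under translations and modulations. Each $\s\in M^{\infty,1}$ has an expansion
\begin{equation}\label{eq:expansion}
\s(z)=\sum_{k\in\beta\Z^d\times\alpha\Z^d}e^{2\pi ikz}\s_k(z),\qquad\sum_k\norm{\s_k}_\infty\leq C\norm{\s}_{M^{\infty,1}},
\end{equation}
with all the $\widehat{\s_k}$ supported in a fixed compact set.

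\subsection{Matrix classes and Sj\"ostrand algebras}

From now on $Y=\ell^q_{v_s}(\L)$, where
$$
q=1,\ s\geq0\qquad\mbox{or}\qquad 1<q<\infty,\ s>n(1-1/q).
$$
Then $Y\subset\ell^1$, and $Y*Y\subset Y$ because $v_s(\g+\g')\leq C(v_s(\g)+v_s(\g'))$. The Schur norm $\sch{A}$ of a matrix is the supremum of the $\ell^1$ norms of its rows and columns. It dominates the operator norm on every $\ell^p$.

We say that $\psi:\L\to\L$ has {\it bounded multiplicity} if its fibres have at most $m$ points for some $m$. Given a bilipschitz bijection $\chi$ of $\R^n$, we let $\chi'(\l)$ be a point of $\L$ nearest to $\chi(\l)$. The multiplicity of $\chi'$ is bounded in terms of the Lipschitz constant of $\chi^{-1}$. For $q=1$, the following classes are those of \cite{FGP}.

\begin{definition}{\rm Let $\psi$ have bounded multiplicity. The {\it envelope} of a matrix $A=(a_{\mu,\l})$ along $\psi$ is
$$
h(\g)=\sup_{\l\in\L}|a_{\psi(\l)+\g,\l}|.
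$$
We write $A\in\CC_{Y,\psi}$ if $h\in Y$, with norm $\norm{h}_Y$. For $Y=\ell^1$ we write $\CC_\psi$.}
\end{definition}

\begin{lemma}\label{lem:basic}{\rm Let $\psi,\tilde\psi$ have bounded multiplicity.
\begin{itemize}
\item[(1)] $\sch{A}\leq m\norm{A}_{\CC_\psi}$, and $\CC_{Y,\psi}=\CC_{Y,\tilde\psi}$ when $\psi-\tilde\psi$ is bounded.
\item[(2)] If $A,B\in\CC_{Y,\psi}$ and $E\in\CC_{Y,\id}$, then $AB^*\in\CC_{Y,\id}$ and $EA\in\CC_{Y,\psi}$.
\item[(3)] If $T$ is invertible on $L^2$ and $M(T)\in\CC_\psi\cap\CC_{\tilde\psi}$, then $\psi-\tilde\psi$ is bounded.
\end{itemize}}
\end{lemma}
\begin{proof}
The inequality in (1) is immediate. When $\psi-\tilde\psi$ is bounded, each of the two envelopes is dominated by a finite sum of translates of the other. For (2), let $h_A,h_B,h_E$ be the envelopes. Then
$$
|(AB^*)_{\mu,\nu}|\leq\sum_\l h_A(\mu-\psi(\l))h_B(\nu-\psi(\l))\leq m\sum_{\g}h_A(\mu-\nu+\g)h_B(\g),
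$$
and the envelope of $EA$ is at most $h_E*h_A$. In (3), the $\ell^2$ norms of the columns of $M(T)$ are bounded below. Hence there is $R$ such that each of the balls of radius $R$ around $\psi(\l)$ and $\tilde\psi(\l)$ carries more than half of the squared norm of column $\l$. These balls must meet.
\end{proof}

We denote by $\A_Y$ the Banach algebra of bounded operators $A$ on $L^2$ with $M(A)\in\CC_{Y,\id}$. It is closed under adjoints. By \cite{Gr06,GR} it consists exactly of the PSDOs with Weyl, or equivalently Kohn--Nirenberg, symbol in $M^{\infty,q}_{1\otimes v_s}$. The case $Y=\ell^1$ is Sj\"ostrand's algebra $\A$, which contains all the others. Since $|M(\pi(z))_{\mu,\l}|=|V_gg(\mu-\l-z)|$, we have
\begin{equation}\label{eq:shift}
\norm{\pi(z)}_{\A_Y}\leq Cv_s(z).
\end{equation}

For $S\in Sp(2d,\R)$, the metaplectic operator $U_S$ is unitary, preserves ${\mathcal S}(\R^d)$, and $U_S\pi(z)U_S^{-1}$ is a unimodular multiple of $\pi(Sz)$. These properties determine $U_S$ up to a scalar. They give $|M(U_S)_{\mu,\l}|=|V_g(U_Sg)(\mu-S\l)|$, so $M(U_S)\in\CC_{Y,S'}$. Conjugation by $U_S$ acts on Weyl symbols as a linear change of variables, and therefore $U_S\A_YU_S^{-1}=\A_Y$.

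\subsection{Matrix representation of FIOs}

Let $\Phi$ be tame. By the global inverse function theorem, $x\mapsto\nabla_\eta\Phi(x,\eta)$ and $\eta\mapsto\nabla_x\Phi(x,\eta)$ are bilipschitz bijections of $\R^d$, uniformly in the other variable. The almost diagonalization theorem of \cite[Section 3]{CNR10} states that
\begin{equation}\label{eq:decay}
|M(T_\rho)_{\mu,\l}|\leq C_N\max_{|\kappa|\leq2N}\norm{\partial^\kappa\rho}_\infty\,\langle\mu-\chi(\l)\rangle^{-2N}.
\end{equation}
A symbol in $M^{\infty,1}$ gives a superposition of such matrices along translates of the graph of $\chi$.

\begin{lemma}\label{lem:pieces}{\rm Let $\s\in M^{\infty,1}$. For $k=(k_1,k_2)\in\beta\Z^d\times\alpha\Z^d$ put
$$
\chi_k(z)=\chi\big(z-(k_2,0)\big)+(0,k_1).
$$
Then $M(T_\s)=\sum_kA_k$, where
$$
|(A_k)_{\mu,\l}|\leq a_k\langle\mu-\chi_k(\l)\rangle^{-n-1},\qquad\sum_ka_k\leq C\norm{\s}_{M^{\infty,1}}.
$$
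In particular, $\norm{T_\s}\leq C\norm{\s}_{M^{\infty,1}}$.}
\end{lemma}
\begin{proof}
By (\ref{eq:expansion}), $T_\s$ is the sum of the operators $\pi(0,k_1)T_{\s_k}\pi(-k_2,0)$. Bernstein's inequality bounds each derivative of $\s_k$ by a fixed multiple of $\norm{\s_k}_\infty$, so (\ref{eq:decay}) gives the estimate. The maps $\chi_k$ have the same bilipschitz constants as $\chi$, and the last assertion follows from Schur's test.
\end{proof}

\section{Rigidity of Sj\"ostrand algebras}

\subsection{Maps with few differences}

For $\psi:\L\to\L$ and $k\in\L$ we put
$$
\Delta_k(\psi)=\{\psi(\l+k)-\psi(\l):\ \l\in\L\}.
$$
Two points of $\L$ are neighbours if they differ by one step in one coordinate. Suppose that $\psi$ is Lipschitz, so that it changes by at most some constant $L$ between neighbours. Then $\psi(\l+k)-\psi(\l)$ changes by at most $2L$. Consequently {\it $\Delta_k(\psi)$ is a connected graph when we join points at distance at most $2L$}.

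\begin{lemma}\label{lem:hyers}{\rm Let $\psi:\L\to\L$ be Lipschitz and $\Gamma$ a subgroup of $\L$. Assume that $\Delta_k(\psi)$ has at most $N$ points for every $k\in\Gamma$. Then there is an additive map $G:\Gamma\to\R^n$ such that
$$
\sup_{\l\in\L,\ k\in\Gamma}|\psi(\l+k)-\psi(\l)-Gk|<\infty.
$$}
\end{lemma}
\begin{proof}
By connectedness, $\Delta_k(\psi)$ has diameter at most $R=2LN$. Put $b(k)=\psi(k)-\psi(0)$. Both $b(k)$ and $b(k+k')-b(k')$ lie in $\Delta_k(\psi)$, so
$$
|b(k+k')-b(k)-b(k')|\leq R,\qquad k,k'\in\Gamma.
$$
As in Hyers' theorem \cite{Hy}, $Gk=\lim_j2^{-j}b(2^jk)$ exists, is additive and satisfies $|Gk-b(k)|\leq R$. The supremum is at most $2R$.
\end{proof}

\begin{lemma}\label{lem:linear}{\rm Let $\psi:\L\to\L$ have bounded multiplicity. Assume that, for some $t\geq0$,
\begin{equation}\label{eq:few}
\sum_{\g\in\Delta_k(\psi)}v_t(\g)\leq Kv_t(k)\qquad\forall k\in\L.
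\end{equation}
Then there is an invertible linear map $S$ such that $\psi-S$ is bounded on $\L$.}
\end{lemma}
\begin{proof}
Every $\Delta_k=\Delta_k(\psi)$ is finite, so $\psi$ is Lipschitz. We first show that there is $0<c<1$ such that $\Delta_k$ contains a point $\g_k$ with $|\g_k|\geq c|k|$.

Suppose that $k\neq0$, $0<\e<1$ and $|\g|\leq\e|k|$ on $\Delta_k$. Let $R=|k|/\e$. Each $\l\in\L$ with $|\l|\leq R$ can be written as $\l_0+jk$, where $j$ is an integer, $|j|\leq1/\e$, $|\l_0|\leq R$ and ${\rm dist}(\l_0,k^\perp)\leq|k|$. Then $|\psi(\l)-\psi(\l_0)|\leq|k|$. The points $\l_0$ are covered by $C\e^{1-n}$ balls of radius $|k|$. Hence the points $\psi(\l)$ are covered by $C\e^{1-n}$ balls of radius $C|k|$, and there are at most $C\e^{1-n}|k|^n=C\e R^n$ of them. By bounded multiplicity there are at least $C^{-1}R^n$. So $\e$ is bounded below, as we wanted.

Fix an integer $N>K(2/c)^t$ and let $|k|\geq4LN/c$. If $\Delta_k$ had $N$ points or more, connectedness would give $N$ of them within distance $2LN$ of $\g_k$. Each would satisfy $|\g|\geq c|k|/2$, hence $v_t(\g)\geq(c/2)^tv_t(k)$, contradicting (\ref{eq:few}). Only finitely many $k$ remain, so the cardinals of the sets $\Delta_k$ are bounded.

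Lemma \ref{lem:hyers} with $\Gamma=\L$ now provides a linear map $S$ with $\psi-S$ bounded. If $S$ had a nontrivial kernel, $\psi$ would be bounded on the infinitely many lattice points lying in a sufficiently wide tube around that kernel. This is impossible, since the fibres of $\psi$ are finite.
\end{proof}

\subsection{Automorphisms of $\A_Y$}

The next result will show that the linear map is symplectic. Its proof uses the invariant of almost commuting operators studied by Exel and Loring \cite{EL}, computed with a trace as in \cite{HS}.

\begin{proposition}\label{prop:symplectic}{\rm Let $S$ be an invertible linear map of $\R^n$ and $T$ an invertible operator on $L^2$. Assume that $M(T)\in\CC_{S'}$ and $T\pi(w)T^{-1}\in\A$ for all $w$. Then $S\in Sp(2d,\R)$.}
\end{proposition}
\begin{proof}
Define the invertible linear map $w\mapsto\tilde w$ by $[\tilde w,Sz]=[w,z]$ for all $z$. We {\it claim} that
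\begin{equation}\label{eq:close}
\lim_{w\to0}\norm{T\pi(w)T^{-1}-\pi(\tilde w)}=0.
\end{equation}
Let $E_w$ be the diagonal matrix with entries $e^{2\pi i[w,\l]}$. By (\ref{eq:ccr}), the entries of $C_g(\pi(w)D_g-D_gE_w)$ have modulus $|V_g(\pi(w)g-g)(\mu-\l)|$. Since $\pi(w)g\to g$ in ${\mathcal S}(\R^d)$, Schur's test gives $\norm{\pi(w)D_g-D_gE_w}\to0$. As $\pi(w)$ and $E_w$ are unitary, also $\norm{C_g\pi(w)-E_wC_g}\to0$.

The entries of $M(T)E_w-E_{\tilde w}M(T)$ are
$$
M(T)_{\mu,\l}\big(e^{2\pi i[\tilde w,S\l]}-e^{2\pi i[\tilde w,\mu]}\big).
$$
If $h$ is the envelope of $M(T)$ along $S'$, this matrix has envelope at most $h(\g)\min\{2,C|w|\langle\g\rangle\}$, which tends to zero in $\ell^1$. From $T=D_gM(T)C_g$ we get $\norm{T\pi(w)-\pi(\tilde w)T}\to0$, and the claim is proved.

Let $\mathfrak m$ be a translation invariant mean on $\ell^\infty(\L)$ and put
$$
\tau(A)=\mathfrak m\big(\l\mapsto M(A)_{\l,\l}\big).
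$$
This functional is continuous for the operator norm, and $\tau(I)=\norm{g}_2^2$. For $A,B\in\A$ the series
$$
M(AB)_{\l,\l}=\sum_\g M(A)_{\l,\l+\g}M(B)_{\l+\g,\l}
$$
converges uniformly in $\l$, so the invariance of $\mathfrak m$ yields $\tau(AB)=\tau(BA)$. Thus $\tau$ is a trace on the $C^*$-algebra $\overline\A$ obtained by closing $\A$ in operator norm.

For $w_1,w_2\in\R^n$ and $0\leq t\leq1$ consider the elements of $\overline\A$
$$
a_t=(1-t)T\pi(w_1)T^{-1}+t\pi(\tilde w_1),\qquad b_t=(1-t)T\pi(w_2)T^{-1}+t\pi(\tilde w_2).
$$
If $w_1,w_2$ are small, then by (\ref{eq:close}) and (\ref{eq:ccr}) they are invertible and $c_t=a_tb_ta_t^{-1}b_t^{-1}$ satisfies $\norm{c_t-I}<1$. Differentiating the power series of the logarithm and using the trace property, we obtain
$$
\frac{d}{dt}\tau(\log c_t)=\tau(c_t^{-1}\dot c_t)=\tau(a_t^{-1}\dot a_t)+\tau(b_t^{-1}\dot b_t)-\tau(a_t^{-1}\dot a_t)-\tau(b_t^{-1}\dot b_t)=0.
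$$
But $\log c_0=2\pi i[w_1,w_2]I$ and $\log c_1=2\pi i[\tilde w_1,\tilde w_2]I$. Hence $[\tilde w_1,\tilde w_2]=[w_1,w_2]$ for small vectors, and by bilinearity for all vectors. Now $[\tilde w,Sz]=[w,z]=[\tilde w,\tilde z]$ shows that $Sz=\tilde z$, so $S$ is symplectic.
\end{proof}

In the following proof we recover a map of phase space from the large entries of a matrix, an idea familiar from the rigidity theory of Roe algebras \cite{SW}. The new point is that the norm of $\A_Y$ also counts the differences of that map.

\begin{theorem}\label{th:normalizer}{\rm Let $T$ be a bounded invertible operator on $L^2(\R^d)$. The following conditions are equivalent:
\begin{itemize}
\item[(1)] $T\A_YT^{-1}\subset\A_Y$.
\item[(2)] There is $K>0$ such that $\norm{T\pi(z)T^{-1}}_{\A_Y}\leq Kv_s(z)$ for all $z\in\R^n$.
\item[(3)] $T=BU_S$, where $S\in Sp(2d,\R)$ and $B,B^{-1}\in\A_Y$.
\end{itemize}
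In this case $S$ is unique and $M(T)\in\CC_{Y,S'}$.}
\end{theorem}
\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by the closed graph theorem and (\ref{eq:shift}). The final assertion follows from (3) and Lemma \ref{lem:basic}. We assume (2) and proceed in three steps. Put
$$
u_\l=C_gTg_\l,\qquad u'_\l=C_g(T^*)^{-1}g_\l.
$$

\medskip
{\it Step 1: a common bound for products of coefficients.} Let $k\in\L$. We apply (\ref{eq:orth}) to $f_1=T^{-1}g_\nu$, $h_1=T^*g_\mu$, $f_2=g_\l$ and $h_2=g_{\l+k}$. This gives
$$
u_{\l+k}(\mu)\,\overline{u'_\l(\nu)}=\int_{\R^n}\langle T\pi(z)T^{-1}g_\nu,g_\mu\rangle\,\overline{\langle\pi(z)g_\l,g_{\l+k}\rangle}\,dz.
$$
The last factor has modulus $|V_gg(k-z)|$, which does not depend on $\l$. Let $h_z$ be the envelope of $M(T\pi(z)T^{-1})$ along the identity, and define
$$
H_k(\g)=\int_{\R^n}h_z(\g)\,|V_gg(k-z)|\,dz.
$$
By (2) and Minkowski's inequality,
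\begin{equation}\label{eq:key}
|u_{\l+k}(\mu)|\,|u'_\l(\nu)|\leq H_k(\mu-\nu),\qquad\norm{H_k}_Y\leq Cv_s(k),
\end{equation}
for all $\l,k,\mu,\nu\in\L$.

\medskip
{\it Step 2: localization.} Let $\theta(\l)$ and $\psi(\l)$ be points where $|u_\l|$ and $|u'_\l|$ attain their maxima $a_\l$ and $b_\l$. These maxima are bounded above uniformly in $\l$. Choose a finite set $F$ with $\sum_{\g\notin F}H_0(\g)\leq\norm{g}_2^2/2$. Using (\ref{eq:key}) with $k=0$ and $\nu=\psi(\l)$, we get
$$
\norm{g}_2^2=\langle u_\l,u'_\l\rangle\leq b_\l\sum_\g|u_\l(\psi(\l)+\g)|\leq{\rm card}(F)\,a_\l b_\l+\frac12\norm{g}_2^2.
$$
Therefore $a_\l,b_\l\geq c$ for some $c>0$, and (\ref{eq:key}) yields
\begin{equation}\label{eq:localized}
|u_\l(\psi(\l)+\g)|\leq c^{-1}H_0(\g),\qquad|u'_\l(\theta(\l)+\g)|\leq c^{-1}H_0(-\g).
\end{equation}
Moreover, $\psi$ has bounded multiplicity, because
$$
c^2\,{\rm card}\,\psi^{-1}(\{\nu\})\leq\sum_\l|u'_\l(\nu)|^2=\norm{T^{-1}g_\nu}_2^2\leq\norm{T^{-1}}^2\norm{g}_2^2.
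$$

\medskip
{\it Step 3: counting differences.} Evaluating (\ref{eq:key}) at the maxima, we find
$$
H_k\big(\theta(\l+k)-\psi(\l)\big)\geq c^2\qquad\forall\l,k\in\L.
$$
For $k=0$ this says that $\theta-\psi$ takes its values in the finite set $F_0=\{H_0\geq c^2\}$. Hence, for every $\g\in\Delta_k(\psi)$ there is $e\in F_0$ with $H_k(\g+e)\geq c^2$. Consequently
$$
\sum_{\g\in\Delta_k(\psi)}v_s(\g)^q\leq c^{-2q}\sum_{e\in F_0}\sum_{\g\in\L}v_s(\g)^qH_k(\g+e)^q\leq Cv_s(k)^q.
$$
This is where $q<\infty$ is needed. By Lemma \ref{lem:linear} with $t=qs$, both $\psi$ and $\theta$ are at bounded distance from an invertible linear map $S$.

Now (\ref{eq:localized}) says that $M(T)$ and $M((T^*)^{-1})$ belong to $\CC_{Y,S'}$. By Proposition \ref{prop:symplectic}, $S$ is symplectic. Since $M(U_S)\in\CC_{Y,S'}$, Lemma \ref{lem:basic}(2) shows that $B=TU_S^*$ and $(B^{-1})^*=(T^*)^{-1}U_S^*$ belong to $\A_Y$.
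\end{proof}

To pass to abstract automorphisms we adapt the classical argument of Eidelheit \cite{Ei}.

\begin{theorem}\label{th:aut}{\rm Let $\Theta:\A_Y\to\A_Y$ be linear, multiplicative and bijective. Then there are a unique $S\in Sp(2d,\R)$ and an invertible element $B$ of $\A_Y$ such that
$$
\Theta(A)=BU_S\,A\,U_S^{-1}B^{-1}\qquad\forall A\in\A_Y.
$$
Hence the group of automorphisms of $\A_Y$ modulo the inner ones is isomorphic to $Sp(2d,\R)$.}
\end{theorem}
\begin{proof}
Let $X=\{f\in L^2:\ C_gf\in Y\}$, a Banach space dense in $L^2$. Since $Y*Y\subset Y$, the elements of $\A_Y$ map $X$ into $X$, and $f\otimes h\in\A_Y$ for all $f,h\in X$. It follows that the rank one operators in $\A_Y$ are exactly the nonzero operators of this form.

A nonzero idempotent $e\in\A_Y$ has rank one if and only if $e\A_Ye=\C e$. Indeed, $e\A_Ye$ contains $ef\otimes e^*h$ for all $f,h\in X$. Take $\phi=g/\norm{g}_2$ and $e=\phi\otimes\phi$. Then $\Theta(e)=f_0\otimes h_0$ with $f_0,h_0\in X$ and $\langle f_0,h_0\rangle=1$.

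The map $\Theta$ carries $\A_Ye$ onto $\A_Y\Theta(e)$ and $e\A_Y$ onto $\Theta(e)\A_Y$. So there are linear bijections $T,T'$ of $X$ with
$$
\Theta(f\otimes\phi)=Tf\otimes h_0,\qquad\Theta(\phi\otimes h)=f_0\otimes T'h.
$$
Applying $\Theta$ to the identities $A(f\otimes\phi)=Af\otimes\phi$ and $(\phi\otimes h)(f\otimes\phi)=\langle f,h\rangle e$, we obtain
$$
\Theta(A)Tf=TAf,\qquad\langle Tf,T'h\rangle=\langle f,h\rangle.
$$
By the second relation $T$ and $T'$ have closed graphs, so they are isomorphisms of $X$. It also shows that the adjoint of the matrix $M(T)=C_gTD_g$ is $C_g(T')^{-1}D_g$. Thus $M(T)$ is bounded on $\ell^q_{v_s}$ and on the dual space $\ell^{q'}_{1/v_s}$. By interpolation it is bounded on $\ell^2$, and $T$ extends to a bounded operator on $L^2$. The same holds for $T^{-1}$.

Therefore $\Theta(A)=TAT^{-1}$, and Theorem \ref{th:normalizer} applies. Since $\Theta$ determines $T$ up to a scalar, $S$ is unique. Finally, $S\mapsto U_S(\cdot)U_S^{-1}$ is a group homomorphism, which gives the last assertion.
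\end{proof}

As an example, let $T$ be multiplication by $e^{2\pi i\langle x\rangle^{3/2}}$. It is a unitary FIO with symbol $1$ and tame phase $x\eta+\langle x\rangle^{3/2}$. By \cite{CGNR13} it preserves, under conjugation, the PSDOs with symbols in $M^\infty_{1\otimes v_s}$ for each $s>2d$. Its canonical transformation is at unbounded distance from every linear map. By Theorem \ref{th:normalizer} and Lemma \ref{lem:basic}(3), it preserves none of the algebras $\A_Y$.

\subsection{FIOs with symbols in $M^{\infty,1}$}

We can now describe the phases for which the methods of \cite{CGNR14,FGP} reach the whole Sj\"ostrand class. No invertibility is assumed here.

\begin{theorem}\label{th:phases}{\rm Let $\Phi$ be a tame phase with canonical transformation $\chi$. The following conditions are equivalent:
\begin{itemize}
\item[(1)] $\Phi$ is the sum of a quadratic form and a function with bounded gradient.
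\item[(2)] $\chi$ is at bounded distance from a linear map.
\item[(3)] $M(T_\s)\in\CC_{\chi'}$ and $M(T_\s^*)\in\CC_{(\chi^{-1})'}$ for every $\s\in M^{\infty,1}$.
\item[(4)] $T_\s T_\s^*\in\A$ and $T_\s^*T_\s\in\A$ for every $\s\in M^{\infty,1}$.
\end{itemize}}
\end{theorem}
\begin{proof}
$(1)\Leftrightarrow(2)$. Write $(x,\xi)=\chi(y,\eta)$. For fixed $\eta$ the correspondence between $x$ and $y$ is bilipschitz. If one of them is a linear function of the other and of $\eta$ up to a bounded error, we can therefore solve for the other in the same form. So (2) is equivalent to $\nabla\Phi(z)=Gz+O(1)$ for some linear map $G$. Such a $G$ is symmetric. Otherwise the circulation of $Gz$ along suitable circles of radius $R$ would grow like $R^2$, whereas that of $\nabla\Phi$ vanishes. This gives the equivalence with (1).

\medskip
$(2)\Rightarrow(3)$. In the notation of Lemma \ref{lem:pieces}, the maps $\chi_k-\chi$ and $\chi_k^{-1}-\chi^{-1}$ are constant up to errors bounded uniformly in $k$. Also $|\mu-\chi_k(\l)|$ is comparable to $|\l-\chi_k^{-1}(\mu)|$. Hence $\norm{A_k}_{\CC_{\chi'}}$ and $\norm{A_k^*}_{\CC_{(\chi^{-1})'}}$ are at most $Ca_k$, and we can sum over $k$.

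\medskip
$(3)\Rightarrow(4)$ follows from Lemma \ref{lem:basic}(2).

\medskip
$(4)\Rightarrow(2)$. By polarization, the closed graph theorem and the uniform boundedness principle,
\begin{equation}\label{eq:bilinear}
\norm{T_\rho^*T_\s}_\A+\norm{T_\s T_\rho^*}_\A\leq C\norm{\s}_{M^{\infty,1}}\norm{\rho}_{M^{\infty,1}}.
\end{equation}
We first construct test operators. Let $z=(y_0,\eta_0)$, $\chi(z)=(x_0,\xi_0)$ and $\phi_1,\phi_2\in{\mathcal S}(\R^d)$. Up to a unimodular constant, $\pi(\chi(z))\phi_1\otimes\pi(z)\phi_2$ is the FIO with phase $\Phi$ and symbol
$$
e^{-2\pi i(\Phi(x,\eta)-\xi_0x-y_0\eta)}\,\phi_1(x-x_0)\,\overline{\widehat{\phi_2}(\eta-\eta_0)}.
$$
Since $\nabla\Phi(x_0,\eta_0)=(\xi_0,y_0)$ and $\Phi$ is tame, this symbol is the translate by $(x_0,\eta_0)$ of a function in a fixed bounded subset of ${\mathcal S}(\R^n)$. The map $z\mapsto(x_0,\eta_0)$ is bilipschitz. So, if $\varphi$ denotes the normalized Gaussian and $\e:\L\to\{-1,0,1\}$ has finite support, the operators
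$$
W_\e=\sum_\l\e_\l\,\pi(\chi(\l))\varphi\otimes g_\l,\qquad\widetilde W_\e=\sum_\mu\e_\mu\,g_\mu\otimes\pi(\chi^{-1}(\mu))\varphi
$$
have symbols bounded in $M^{\infty,1}$ uniformly in $\e$.

Let $k\in\{0\}\times\beta\Z^d$. The symbol of $\pi(k)W_\e$ is a modulation of that of $W_\e$. By (\ref{eq:bilinear}), the operators
$$
Z=W_{\e'}^*\pi(k)W_\e=\sum_{\nu,\l}\e'_\nu\e_\l\,t_{\nu,\l}\;g_\nu\otimes g_\l,\qquad|t_{\nu,\l}|=e^{-\pi|\chi(\nu)-\chi(\l)-k|^2/2},
$$
are bounded in $\A$ uniformly in $k,\e,\e'$. Take finitely many pairs $(\nu_j,\l_j)$ with distinct differences $\nu_j-\l_j$. Let $\e,\e'$ be independent random signs on a finite set containing all these points. The mean of $\e'_{\nu_j}\e_{\l_j}M(Z)_{\nu_j,\l_j}$ equals $t_{\nu_j,\l_j}\norm{g}_2^4$. Therefore
$$
\norm{g}_2^4\sum_j|t_{\nu_j,\l_j}|\leq{\mathbb E}\sum_j|M(Z)_{\nu_j,\l_j}|\leq{\mathbb E}\norm{Z}_\A\leq C.
$$
Put $\psi=(\chi^{-1})'$. For $\nu=\psi(\mu+k)$ and $\l=\psi(\mu)$, the number $|t_{\nu,\l}|$ is bounded below independently of $\mu$ and $k$. So the cardinals of the sets $\Delta_k(\psi)$, $k\in\{0\}\times\beta\Z^d$, are bounded. Lemma \ref{lem:hyers} and the Lipschitz property of $\chi^{-1}$ give a linear map $G_2:\R^d\to\R^n$ with
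\begin{equation}\label{eq:vertical}
\chi^{-1}\big(w+(0,\xi)\big)=\chi^{-1}(w)+G_2\xi+O(1)
\end{equation}
uniformly in $w\in\R^n$ and $\xi\in\R^d$.

For $k\in\alpha\Z^d\times\{0\}$, the symbol of $\widetilde W_{\e'}\pi(k)$ is a modulation of that of $\widetilde W_{\e'}$. The same argument, applied to $\widetilde W_{\e'}\pi(k)\widetilde W_\e^*$, exchanges the roles of $\chi$ and $\chi^{-1}$. It gives a linear map $G_1$ with
$$
\chi\big(z+(y,0)\big)=\chi(z)+G_1y+O(1).
$$
Applying $\chi$ to (\ref{eq:vertical}) we also get $\chi(z+G_2\xi)=\chi(z)+(0,\xi)+O(1)$. Thus
\begin{equation}\label{eq:affine}
\chi\big((y,0)+G_2\xi\big)=G_1y+(0,\xi)+O(1).
\end{equation}
The second component of $\chi^{-1}(0,\xi)$ is the solution $\eta$ of $\nabla_x\Phi(0,\eta)=\xi$, which is a bilipschitz function of $\xi$. By (\ref{eq:vertical}), the second component of $G_2$ is invertible. Hence $(y,\xi)\mapsto(y,0)+G_2\xi$ is a linear bijection of $\R^n$, and (\ref{eq:affine}) proves (2).
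\end{proof}

For the phase $x\eta+\langle x\rangle^{3/2}$, the operator $T_\s$ is a unitary times a PSDO, so $T_\s^*T_\s\in\A$. By Theorem \ref{th:phases} there is $\s\in M^{\infty,1}$ with $T_\s T_\s^*\notin\A$, and then $M(T_\s)\notin\CC_{\chi'}$. So the matrix estimate on which \cite{FGP} is based fails for $M^{\infty,1}$.

\section{The Wiener property of FIOs}

\subsection{Schur estimates at all scales}

For $j\geq0$ let $\Q_j$ be a partition of $\L$ into translates of a box with $2^j$ points on each side. We write $1_Q$ for multiplication by the indicator of $Q$. Given a matrix $A$ on $\L$, we measure its blocks and take the Schur norm of the resulting matrix on $\Q_j$:
$$
N_j(A)=\Big\Vert\big(\sch{1_QA1_{Q'}}\big)_{Q,Q'\in\Q_j}\Big\Vert_{\rm Sch},\qquad
\widetilde N_j(A)=\Big\Vert\big(\norm{1_QA1_{Q'}}\big)_{Q,Q'\in\Q_j}\Big\Vert_{\rm Sch}.
$$
Both norms are submultiplicative and invariant under adjoints. Since each box has $2^{nj}$ points,
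\begin{equation}\label{eq:equiv}
2^{-nj}\sch{A}\leq\widetilde N_j(A)\leq N_j(A),\qquad\sch{A}\leq N_j(A)\leq2^{nj}\sch{A}.
\end{equation}
The matrices for which
$$
\norm{A}_\W=\sup_{j\geq0}N_j(A)
$$
is finite form a Banach algebra. This norm depends only on the moduli of the entries.

\begin{definition}{\rm Let $\chi$ be a bilipschitz bijection of $\R^n$. A matrix is {\it $\chi$-banded} of width $r$ if its entries are bounded and vanish for $|\mu-\chi(\l)|>r$. We denote by $\W_\chi$ the closure of the $\chi$-banded matrices in the norm $\norm{\cdot}_\W$. The class $\F_\chi$ consists of the bounded operators $T$ on $L^2$ with $M(T)\in\W_\chi$.}
\end{definition}

The next lemma shows in particular that banded matrices have finite norm.

\begin{lemma}\label{lem:band}{\rm Let $L$ be a Lipschitz constant for $\chi$ and $\chi^{-1}$.
\begin{itemize}
\item[(1)] If $A$ is $\chi$-banded of width $r$, then
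$$
N_j(A)\leq C_L(1+2^{-j}r)^n\sch{A},\qquad\widetilde N_j(A)\leq C_L(1+2^{-j}r)^n\norm{A}.
$$
\item[(2)] $\CC_{\chi'}\subset\W_\chi$ and $\norm{A}_\W\leq C_L\norm{A}_{\CC_{\chi'}}$.
\item[(3)] $\W_\chi\W_{\tilde\chi}\subset\W_{\chi\circ\tilde\chi}$ and $\W_\chi^*=\W_{\chi^{-1}}$. Also $\W_\chi=\W_{\tilde\chi}$ if $\chi-\tilde\chi$ is bounded.
\end{itemize}}
\end{lemma}
\begin{proof}
(1) If $1_QA1_{Q'}\neq0$, then $Q$ meets the $r$-neighbourhood of $\chi(Q')$ and $Q'$ meets the $Lr$-neighbourhood of $\chi^{-1}(Q)$. So each row and each column of blocks contains at most $C_L(1+2^{-j}r)^n$ nonzero blocks. In either norm, a block is no larger than $A$.

(2) As in \cite{FGP}, write $A=\sum_\g A^\g$, where $A^\g$ retains the entries at the positions $(\chi'(\l)+\g,\l)$. Each $A^\g$ is $\chi$-banded. It is also $(\chi+\g)$-banded, with a width independent of $\g$, and $\chi+\g$ has the same Lipschitz constants as $\chi$. By (1), $\norm{A^\g}_\W\leq C_Lh(\g)$, where $h$ is the envelope of $A$.

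(3) These properties hold for banded matrices and pass to the closures.
\end{proof}

We prove inverse-closedness by comparing spectral radii, following Hulanicki's method \cite{Hu}. The comparison comes from the fact that the norms $N_j$ and $\widetilde N_j$ are all equivalent and submultiplicative.

\begin{proposition}\label{prop:inverse}{\rm If $A\in\W_\id$ is invertible on $\ell^2(\L)$, then $A^{-1}\in\W_\id$.}
\end{proposition}
\begin{proof}
For banded matrices, Lemma \ref{lem:band}(1) gives
\begin{equation}\label{eq:limsup}
\limsup_jN_j(E)\leq C\sch{E},\qquad\limsup_j\widetilde N_j(E)\leq C\norm{E},
\end{equation}
with a constant independent of the width. All the norms involved are dominated by $\norm{\cdot}_\W$, so (\ref{eq:limsup}) holds for every $E\in\W_\id$.

Let $r_\W$ and $r_{\rm Sch}$ be the spectral radii for the norms $\norm{\cdot}_\W$ and $\sch{\cdot}$. For each $i$, the norm $\sup_{j\geq i}N_j$ is submultiplicative and, by (\ref{eq:equiv}), equivalent to $\norm{\cdot}_\W$. It therefore dominates $r_\W$. Letting $i\to\infty$ we get $r_\W(E)\leq C\sch{E}$. We apply this to the powers of $E$ and conclude that $r_\W(E)\leq r_{\rm Sch}(E)$.

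Similarly, each $\widetilde N_j$ is submultiplicative and equivalent to the Schur norm. Hence $r_{\rm Sch}(E)\leq C\norm{E}$, and passing to powers removes the constant. Altogether, $r_\W(E)\leq\norm{E}$.

If $A$ is invertible on $\ell^2$, then $E=I-A^*A/\norm{A}^2$ satisfies $\norm{E}<1$. Its Neumann series converges in $\W_\id$, and so $A^{-1}=(A^*A)^{-1}A^*\in\W_\id$.
\end{proof}

To go from $\ell^p$ back to $\ell^2$ we use the commutator argument of Sj\"ostrand \cite{Sj95}. The norm $\norm{\cdot}_\W$ supplies the uniformity in the scale that it requires.

\begin{proposition}\label{prop:stability}{\rm Let $A_i\in\W_{\chi_i}$ for $i$ in a finite set, and $1\leq p\leq\infty$. Assume that $\norm{c}_p\leq\sum_i\norm{A_ic}_p$ for all finitely supported sequences $c$. Then $\norm{c}_2\leq C\sum_i\norm{A_ic}_2$ for all $c\in\ell^2$.}
\end{proposition}
\begin{proof}
For $Q\in\Q_j$ let $\zeta_Q(z)=\max\{0,1-2^{-j}{\rm dist}(z,Q)\}$. Given $A\in\W_\chi$, we regard $\zeta_Q$ and $\zeta_Q\circ\chi^{-1}$ as diagonal matrices and define a matrix on $\Q_j$ by
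$$
V_j(A)_{Q,Q'}=\big\Vert\big(A\zeta_Q-(\zeta_Q\circ\chi^{-1})A\big)1_{Q'}\big\Vert_{\rm Sch}.
$$
We {\it claim} that $\sch{V_j(A)}\to0$ as $j\to\infty$.

The support of $\zeta_Q$ meets a bounded number of boxes of $\Q_j$, and each box meets a bounded number of these supports, uniformly in $j$. The same is true for $\zeta_Q\circ\chi^{-1}$. Estimating the two terms separately, we find
$$
\sch{V_j(A)}\leq C\big(\sch{A}+N_j(A)\big)\leq C\norm{A}_\W.
$$
So it suffices to consider a $\chi$-banded matrix $A$ of width $r$. When $2^j\geq r$, each row and each column of $V_j(A)$ has a bounded number of nonzero entries. Each entry is at most $L2^{-j}r\sch{A}$, because $|\zeta_Q(\l)-\zeta_Q(\chi^{-1}(\mu))|\leq L2^{-j}r$ whenever $|\mu-\chi(\l)|\leq r$. The claim is proved.

Fix $j$ with $\sum_i\sch{V_j(A_i)}\leq1/2$. Let $c$ be finitely supported and $x_Q=\norm{1_Qc}_p$. The hypothesis applied to $\zeta_Qc$ gives
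$$
x_Q\leq\norm{\zeta_Qc}_p\leq\sum_i\norm{(\zeta_Q\circ\chi_i^{-1})A_ic}_p+\sum_i\sum_{Q'}V_j(A_i)_{Q,Q'}\,x_{Q'}.
$$
We take $\ell^2$ norms in $Q$ and absorb the last term in the left hand side. For our fixed $j$, the boxes and the supports of the cutoffs in $\L$ have bounded cardinal and bounded overlap. On each of them the $\ell^p$ and $\ell^2$ norms are equivalent. We obtain $\norm{c}_2\leq C\sum_i\norm{A_ic}_2$, and this extends to $\ell^2$ by density.
\end{proof}

\subsection{FIOs on $M^p$}

Every $T\in\F_\chi$ acts boundedly on $M^p$, $1\leq p\leq\infty$, through the formula $T=D_gM(T)C_g$. The next theorem provides the composition rule and the Wiener property for the full Sj\"ostrand class.

\begin{theorem}\label{th:wiener}{\rm Let $\chi,\tilde\chi$ be bilipschitz bijections of $\R^{2d}$.
\begin{itemize}
\item[(1)] $\A\subset\F_\id$, $\F_\chi\F_{\tilde\chi}\subset\F_{\chi\circ\tilde\chi}$ and $\F_\chi^*=\F_{\chi^{-1}}$.
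\item[(2)] If $\chi$ is the canonical transformation of a tame phase, then $T_\s\in\F_\chi$ for every $\s\in M^{\infty,1}$, and $\norm{M(T_\s)}_\W\leq C\norm{\s}_{M^{\infty,1}}$.
\item[(3)] If $T\in\F_\chi$ is invertible on $L^2$, then $T^{-1}\in\F_{\chi^{-1}}$. In particular, $T\F_\id T^{-1}=\F_\id$.
\end{itemize}}
\end{theorem}
\begin{proof}
(1) is contained in Lemma \ref{lem:band}.

(2) The matrices $A_k$ of Lemma \ref{lem:pieces} satisfy $\norm{A_k}_{\CC_{\chi_k'}}\leq Ca_k$. The maps $\chi_k$ have the same bilipschitz constants as $\chi$, and each of them is at bounded distance from $\chi$. By Lemma \ref{lem:band}, $A_k\in\W_\chi$ and $\norm{A_k}_\W\leq Ca_k$. So $\sum_kA_k$ converges absolutely in $\W_\chi$.

(3) If $E\in\F_\id$ is invertible on $L^2$, the matrix $M(E)+I-P\in\W_\id$ has the inverse $M(E^{-1})+I-P$ on $\ell^2$. Proposition \ref{prop:inverse} gives $E^{-1}\in\F_\id$. We apply this to $E=T^*T$ and use $T^{-1}=E^{-1}T^*$.
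\end{proof}

\begin{theorem}\label{th:fredholm}{\rm Let $T\in\F_\chi$, for instance a FIO with tame phase and symbol in $M^{\infty,1}$. The following conditions are equivalent:
\begin{itemize}
\item[(1)] $T$ is Fredholm on $L^2(\R^d)$.
\item[(2)] $T$ is Fredholm on $M^p(\R^d)$ for some $1\leq p\leq\infty$.
\item[(3)] $T$ is Fredholm on $M^p(\R^d)$ for every $1\leq p\leq\infty$.
\end{itemize}
In this case the kernel of $T$ is contained in $M^1$, and neither the kernel nor the index depends on $p$. In particular, $T$ is invertible on one of the spaces $M^p$ if and only if it is invertible on all of them.}
\end{theorem}
\begin{proof}
Clearly (3) implies (2).

\medskip
$(2)\Rightarrow(1)$. Choose a finite set $F\subset\L$ such that $1_FC_g$ is injective on the kernel of $T$ in $M^p$. The map $f\mapsto(Tf,1_FC_gf)$ is injective and has closed range, so it is bounded below on $M^p$. For a finitely supported $c$ we apply this to $f=D_gc$ and obtain
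$$
\norm{c}_p\leq C\big(\norm{M(T)c}_p+\norm{1_FPc}_p+\norm{(I-P)c}_p\big).
$$
The first matrix belongs to $\W_\chi$ and the other two to $\W_\id$. By Proposition \ref{prop:stability} the inequality also holds on $\ell^2$. Taking $c=C_gf$ we get
$$
\norm{f}_2\leq C\big(\norm{Tf}_2+\norm{1_FC_gf}_2\big),\qquad f\in L^2.
$$
Hence $T$ has closed range and finite dimensional kernel on $L^2$. By duality, $T^*\in\F_{\chi^{-1}}$ is Fredholm on $M^{p'}$; for $p=\infty$ we use that $T$ is the adjoint of $T^*:M^1\to M^1$. So the same argument applies to $T^*$, and (1) follows.

\medskip
$(1)\Rightarrow(3)$. Let $\Pi_1$ and $\Pi_2$ be the orthogonal projections onto the kernels of $T$ and $T^*$ in $L^2$. The operators $T^*T$ and $TT^*$ belong to the inverse-closed Banach algebra $\F_\id$, and $0$ is at most an isolated point of their spectra. The Riesz integral shows that $\Pi_1,\Pi_2\in\F_\id$. These projections have finite rank and map the dense subspace $M^1$ into itself, so their ranges lie in $M^1$. By Theorem \ref{th:wiener},
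$$
R=(T^*T+\Pi_1)^{-1}T^*\in\F_{\chi^{-1}}.
$$
The identities
$$
RT=I-\Pi_1,\qquad TR=I-\Pi_2,\qquad T\Pi_1=0,\qquad\Pi_2T=0
$$
hold for the Gabor matrices, hence on every $M^p$. On each of these spaces the kernel of $T$ is therefore the range of $\Pi_1$, and the range of $T$ is the kernel of $\Pi_2$. This proves (3) and the remaining assertions.
\end{proof}

We close with a comment on the regularity of the phase. Theorems \ref{th:wiener} and \ref{th:fredholm} also apply to the phases considered in \cite{Bou,TCG}, for which $\partial^\kappa\Phi\in M^{\infty,1}$ when $|\kappa|=2$ and $|\det\partial^2_{x,\eta}\Phi|\geq\delta$. We use a splitting like the one made for Hamiltonians in \cite{CNR15}. Let $\Phi_0$ be the convolution of $\Phi$ with a real, even, smooth mollifier of small support. The Hessian of $\Phi$ is uniformly continuous, so $\Phi_0$ is tame. By Taylor's formula, $\Phi-\Phi_0$ is a sum of convolutions of second derivatives of $\Phi$ with finite measures, and hence belongs to $M^{\infty,1}$. The FIO with phase $\Phi$ and symbol $\s\in M^{\infty,1}$ is then the FIO with tame phase $\Phi_0$ and symbol $e^{2\pi i(\Phi-\Phi_0)}\s\in M^{\infty,1}$.

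\end{document}
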